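# Envelopes of Sol lattices, Baumslag–Solitar groups and lamplighters via the mean ergodic theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dymarz classified the locally compact groups that contain, as a uniform lattice, a lattice of Sol, a solvable Baumslag–Solitar group, a lamplighter group, or one of certain abelian-by-cyclic groups. Her proof rests on the classification of the quasi-isometries of these groups. We give a short, self-contained proof that uses neither quasi-isometric rigidity nor the structure theory of locally compact groups. The main tool is von Neumann's mean ergodic theorem.

## 1. Introduction

An *envelope* of a group $\Gamma$ is a locally compact Hausdorff group $H$ containing $\Gamma$ as a uniform lattice, that is, as a discrete cocompact subgroup. An action of $H$ on a proper metric space $X$ is *geometric* if it is continuous, isometric, proper and cocompact. Its kernel $K$ is then compact, and $H/K$ is a closed cocompact subgroup of $\mathrm{Isom}(X)$.

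### The groups

We consider $\Gamma=A\rtimes\langle t\rangle$, with *height* homomorphism $h(at^k)=k$, in two cases.

**(a)** Let $M$ be an integer $n\times n$ matrix with $d=|\det M|\ge1$ and no eigenvalue of modulus one. The group $\Gamma_M$ has $A=\bigcup_{k\ge0}M^{-k}\mathbb Z^n$ and $tat^{-1}=Ma$. Put $A_0=\mathbb Z^n$. This case includes $BS(1,d)$, for which $M=(d)$. It also includes all lattices of Sol, which have the form $\Gamma_M$ with $M\in SL_2(\mathbb Z)$ of trace greater than $2$.

**(b)** Let $F$ be any finite group of order $d\ge2$. The lamplighter group $F\wr\mathbb Z$ has $A=\bigoplus_{i\in\mathbb Z}F$, with $t$ shifting to the right. Put $A_0=\bigoplus_{i\ge0}F$.

In both cases the subgroups $A_j=t^jA_0t^{-j}$ decrease with $j$, have union $A$, and satisfy $[A_j:A_{j+1}]=d$.

### The spaces

Give the $(p+1)$-regular tree $T_{p+1}$ a height function $s$ such that each vertex has one neighbour one unit below it and $p$ neighbours one unit above it. The Diestel–Leader graph $DL(p,p)$ is built from this tree and an upside-down copy. Its vertices are the pairs of vertices of equal height, one from each tree. Two pairs are adjacent when both coordinates are adjacent.

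Let $\bar M$ be the absolute Jordan form of $M$, obtained by replacing each eigenvalue in the Jordan form by its modulus. If $p=d^k$ is an integer, the model space $X_{\bar M^k}$ of [FM2, Dy] is $\mathbb R^n\times T_{p+1}$ with the path metric given by
$$\|\bar M^{-ks}dv\|^2+\kappa^2ds^2. \tag{1}$$
The constant $\kappa>0$ is a normalisation, and our actions are isometric for every $\kappa$. For the $1\times1$ matrix $(p)$ this is the model space $X_p$ of $BS(1,p)$. For $\bar M=\mathrm{diag}(\lambda,\lambda^{-1})$, $k=1$ and $\kappa=\log\lambda$, it is Sol.

**Theorem.** *Let $H$ be an envelope of $\Gamma$.*

1. *If $\Gamma$ is a lattice in Sol, then $H$ acts geometrically on Sol.*
2. *If $\Gamma=BS(1,d)$ with $d\ge2$, then $H$ acts geometrically on $X_p$, where $p^r=d$ for some integer $r\geq 1$.*
3. *If $\Gamma=F\wr\mathbb Z$ with $|F|=d\ge2$, then $H$ acts geometrically on $DL(p,p)$, where $p^r=d$ for some integer $r\geq 1$.*
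4. *If $\Gamma=\Gamma_M$ is as in (a), then an open subgroup $H^+\supseteq\Gamma$ of index at most two acts geometrically on $X_{\bar M^{1/r}}$. Here $r$ and $d^{1/r}$ are positive integers, and $r=1$ if $d=1$. The whole group $H$ acts geometrically on this space if $d>1$ or if $\bar M$ is diagonal. It does so in every case for a suitable choice of the Euclidean norm in (1).*

Parts 1–3 are the main theorem of Dymarz [Dy], including the finiteness of the list of model spaces. Part 4 contains her second theorem. That theorem assumes that $\det M=1$ or that $M$ is expanding, and it allows an arbitrary compact quotient in place of $H/H^+$.

### Previous proofs

Dymarz maps $H$ to the quasi-isometry group of $\Gamma$, using a topology due to Whyte. She then applies the rigidity theorems of Farb–Mosher [FM1, FM2], Eskin–Fisher–Whyte [EFW] and Peng [P] to obtain bilipschitz actions on boundaries. Finally she straightens these actions using Tukia-type theorems and the work of Mosher–Sageev–Whyte [MSW]. Dymarz and Xie [DX] improved this last step with Day's fixed point theorem and sharpened the abelian-by-cyclic result. Their argument still starts from quasi-isometric rigidity.

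Le Boudec [LB] gave a different proof for a class of polycyclic groups $\mathbb Z^n\rtimes\mathbb Z^k$ that includes the lattices of Sol. It describes a finite-index subgroup of the envelope, and uses the structure theory of locally compact groups, notably tidy subgroups and results of Shalom–Willis. That classification does not cover Baumslag–Solitar or lamplighter groups. The recent preprint [O] announces height rigidity for the quasi-isometries of all unimodular real-triangulable Lie groups. It combines reduced cohomology with a long geometric analysis.

### What is new

The contribution of this paper is the proof, which treats all the groups together and classifies no quasi-isometries. It has three steps.

* The mean ergodic theorem extends $h$ to an action of $H$ on $\mathbb R$ (§§2–3). This replaces quasi-isometric rigidity.
* Paths of nonnegative height define a subgroup of $H$ whose cosets form the required tree (§4). This replaces the theory of quasi-actions on trees.
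* The extension argument of the first step, applied to $A$, leads to an affine action of $H$ on $\mathbb R^n$ (§5). This replaces the Tukia-type theorems.

Several ideas are borrowed. Lemma 3 is a growth form of Shalom's property $H_T$, and its proof by induction and Mautner's argument follows ideas of [Sh, CTV, CT]. Reduced cohomology is applied to envelopes of solvable groups of finite rank in [LB], and to height slopes in [O]. The subgroup in §4 is in the spirit of Bieri–Strebel [BS], and the passage from two subgroups to a Diestel–Leader graph is as in [CFK]. No result of these papers is assumed.

## 2. An extension lemma

We write $|\cdot|$ for word length and $C$ for constants that may change from line to line. The *steps* of a path $x_0,\dots,x_\ell$ in a group are the elements $x_i^{-1}x_{i+1}$.

Let $\Lambda$ be a uniform lattice in a locally compact group $L$. Choose a relatively compact set $E\ni1$ of representatives for $\Lambda\backslash L$, and define $[x]\in\Lambda$ by $x\in[x]E$. We use the following standard facts.

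* **Shadowing.** If a path $(x_i)$ has steps in a compact set $S$, then $([x_i])$ has steps in the finite set $\Lambda\cap ESE^{-1}$.
* **Švarc–Milnor** [CH, §4.C]. The group $L$ is compactly generated if and only if $\Lambda$ is finitely generated. In that case the inclusion is a quasi-isometry.
* **Invariant measure.** The space $\Lambda\backslash L$ has an $L$-invariant probability measure.
* **Equivariant maps.** Every affine action of $\Lambda$ on $\mathbb R^n$ admits a continuous equivariant map $f:L\to\mathbb R^n$. Take $f(x)=\sum_\lambda\psi(\lambda^{-1}x)\,(\lambda\cdot0)$, where $\psi\in C_c(L)$ satisfies $\sum_\lambda\psi(\lambda^{-1}x)=1$.

A *cocycle* for an orthogonal representation $\pi$ on a real Hilbert space $V$ is a map $b$ with $b(gg')=b(g)+\pi(g)b(g')$. The function $\|b\|$ is symmetric and subadditive. The **mean ergodic theorem** says that
$$\frac{b(g^k)}k=\frac1k\sum_{i=0}^{k-1}\pi(g)^ib(g)$$
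converges in norm to a $\pi(g)$-fixed vector.

Now let $\eta:\Lambda\to\mathbb R^n$ be a homomorphism whose image spans $\mathbb R^n$. Choose a continuous $f:L\to\mathbb R^n$ with $f(\lambda x)=\eta(\lambda)+f(x)$. Let $\pi$ be the action of $L$ on $V=L^2(\Lambda\backslash L;\mathbb R^n)$ by right translation. Then
$$b(g)(\Lambda x)=f(xg)-f(x) \tag{2}$$
defines a continuous cocycle $b:L\to V$. Write $V^\Lambda$ for the space of $\Lambda$-fixed vectors.

**Lemma 1.** *Suppose there is an injective linear map $j:\mathbb R^n\to V^\Lambda$ such that*
$$b(\lambda)=j\eta(\lambda)+o(|\lambda|)$$
*on every finitely generated subgroup of $\Lambda$. Then the action of $\Lambda$ on $\mathbb R^n$ by the translations $\eta(\lambda)$ extends to a continuous action of $L$ by isometries of a Euclidean metric.*

*Proof.* Fix $g\in L$ and $\lambda\in\Lambda$, and write $g\lambda^k=\lambda_ke_k$ with $\lambda_k\in\Lambda$ and $e_k\in E$. By shadowing, the $\lambda_k$ lie in one finitely generated subgroup and have length $O(k)$ there. The identity
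$$b(g)+\pi(g)b(\lambda^k)=b(\lambda_k)+\pi(\lambda_k)b(e_k)$$
therefore gives $k\,\pi(g)j\eta(\lambda)=j\eta(\lambda_k)+o(k)$. Dividing by $k$ shows that $\pi(g)$ preserves the finite-dimensional space $W=j(\mathbb R^n)$.

The orthogonal projection $Q$ onto $W$ thus commutes with $\pi$, and $g\cdot w=\pi(g)w+Qb(g)$ is a continuous isometric action on $W$. For $\lambda\in\Lambda$, the operator $\pi(\lambda)$ is trivial on $W$. Hence $Qb(\lambda)=Qb(\lambda^k)/k\to j\eta(\lambda)$, as required. ∎

## 3. The height extends to the envelope

### An auxiliary envelope

We embed $A$ diagonally in a locally compact group $N=N_+\times N_-$ on which $t$ acts, expanding $N_+$ and contracting $N_-$. We also choose compact identity neighbourhoods $K_\pm\subseteq N_\pm$.

In case (a), split $\mathbb R^n=W^u\oplus W^s$ into the expanding and contracting subspaces of $M$. Let $\hat A=\varprojlim_{j\to+\infty} A/A_j$, with compact open subgroup $\hat A_0=\varprojlim A_0/A_j$. Put $N_+=W^u$ and $N_-=W^s\times\hat A$. Choose norms in which $M^{-1}|_{W^u}$ and $M|_{W^s}$ are contractions. Let $K_+$ be the unit ball of $W^u$, and let $K_-$ be the unit ball of $W^s$ times $\hat A_0$. Since $\hat A/\hat A_0=A/A_0$, the set $\Omega=[0,1)^n\times\hat A_0$ is a fundamental domain for $A$ in $N=\mathbb R^n\times\hat A$.

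In case (b), let $N_+$ and $N_-$ consist of the sequences in $F^{\mathbb Z}$ with support bounded above and bounded below, respectively. Topologise them by taking $K_+=\prod_{i<0}F$ and $K_-=\prod_{i\ge0}F$ as compact open subgroups. Then $\Omega=K_+\times K_-$ is a fundamental domain for $A$ in $N$.

In both cases $\Gamma$ is a uniform lattice in $G=N\rtimes\langle t\rangle$, with fundamental domain $\Omega$. Normalise Haar measure by $\mu(\Omega)=1$. For $m\ge0$ define the *box*
$$B_m=(t^mK_+t^{-m})\times(t^{-m}K_-t^m)=t^mK_+t^{-2m}K_-t^m. \tag{3}$$
The boxes increase, and every compact subset of $N$ lies in one of them. They are the images of $B_0$ under the powers of a single automorphism of $N$. Choosing $c$ with $B_0B_0\subseteq B_c$, we obtain
$$B_mB_m\subseteq B_{m+c},\qquad t^kB_mt^{-k}\subseteq B_{m+|k|},\qquad \mu(B_{m+1})/\mu(B_m)\text{ is constant}. \tag{4}$$

If a path in $\Gamma$ from $1$ to $at^k$ has successive heights $h_i$ and steps $a_it^{k_i}$, then
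$$a=\prod_i t^{h_i}a_it^{-h_i}. \tag{5}$$

**Lemma 2.** *Fix a finite set $\Sigma\subseteq\Gamma$. Suppose a path from $1$ to $at^k$ has $\ell\ge2$ steps in $\Sigma$, and all its heights lie in $[-R,R]$. Then $a\in B_m$ for some $m\le R+C\log\ell$, and $|at^k|\le C(R+\log\ell)$. The constant $C$ is independent of the path.*

*Proof.* The $\ell$ factors in (5) lie in a box of index at most $R+C$. Multiply them in pairs, repeating $\lceil\log_2\ell\rceil$ times. By (4), each round increases the index by at most $c$. This proves the first claim. By (3), the elements of $B_m$ have length $O(m+1)$ in $G$. The second claim follows by Švarc–Milnor. ∎

### Cocycles of $\Gamma$ follow the height

**Lemma 3.** *For every orthogonal representation $(\pi,V)$ of $\Gamma$ and every cocycle $b$, there is $v\in V^\Gamma$ with $b(\gamma)=h(\gamma)v+o(|\gamma|)$.*

*Proof.* The projection of $b$ to $V^\Gamma$ is a homomorphism. It vanishes on $A$, because $\det(M-I)\ne0$ in case (a) and $A$ is torsion in case (b). So it has the form $h(\gamma)v$. Subtracting it, we may assume $V^\Gamma=0$. We may also replace $V$ by the closed span of $b(\Gamma)$, which is separable.

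*Step 1: an estimate in $G$.* Let $\tilde V$ be the induced representation. It consists of the measurable maps $\xi:G\to V$ with $\xi(\gamma x)=\pi(\gamma)\xi(x)$ and $\|\xi\|^2=\int_\Omega\|\xi(x)\|^2dx<\infty$. The group $G$ acts on it continuously and orthogonally by right translation. A $G$-fixed vector is essentially constant with value in $V^\Gamma$, so it is zero.

If $\xi$ is fixed by $t$ and $u\in N_\pm$, then
$$\|u\xi-\xi\|=\|t^{\mp k}ut^{\pm k}\xi-\xi\|\longrightarrow0\qquad(k\to\infty).$$
So $\xi$ is $G$-fixed, and hence zero. (This is Mautner's argument.)

Define $\phi:G\to V$ by $\phi(\gamma\omega)=b(\gamma)$ for $\omega\in\Omega$. Then $\phi(\gamma x)=b(\gamma)+\pi(\gamma)\phi(x)$. The formula $\tilde b(g)(x)=\phi(xg)-\phi(x)$ defines a cocycle $G\to\tilde V$ that is bounded on compact sets. The mean ergodic theorem gives $\tilde b(t^m)=o(m)$. By (3) and subadditivity, $\sup_{B_m}\|\tilde b\|=o(m)$. Since $\phi$ vanishes on $\Omega$, Cauchy–Schwarz gives
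$$\sup_{g\in B_m}\int_\Omega\|\phi(xg)\|\,dx=o(m).$$

*Step 2: return to $\Gamma$.* For large $m$ we have $\Omega^{-1}\subseteq B_m$, so $B_m\subseteq xB_{m+c}$ for every $x\in\Omega$. Using (4),
$$\int_{B_m}\|\phi\|\le\int_\Omega\int_{B_{m+c}}\|\phi(xg)\|\,dg\,dx=\mu(B_m)\,o(m).$$
For $a\in A\cap B_m$, average the inequality $\|b(a)\|\le\|\phi(ay)\|+\|\phi(y)\|$ over $y\in B_m$. This gives, uniformly in such $a$,
$$\|b(a)\|\le\frac2{\mu(B_m)}\int_{B_{m+c}}\|\phi\|=o(m). \tag{6}$$

For fixed $a\in A$, the cocycle identity together with (4) and (6) gives
$$b(a)+\pi(a)b(t^k)=b(t^k)+\pi(t^k)b(t^{-k}at^k)=b(t^k)+o(k).$$
Thus the $t$-fixed vector $\lim b(t^k)/k$ is also $A$-fixed, and so it is zero.

Finally, if $|at^k|\le\ell$, then $|k|\le C\ell$, and $a\in B_{C\ell}$ by Lemma 2. Hence $\|b(at^k)\|\le\|b(a)\|+\|b(t^k)\|=o(\ell)$. ∎

From now on $H$ is an envelope of $\Gamma$, and $E$ and $[\cdot]$ refer to the pair $\Gamma\le H$.

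**Proposition 4.** *The action $\gamma\cdot s=s+h(\gamma)$ extends to a continuous isometric action of $H$ on $\mathbb R$.*

*Proof.* Form the cocycle (2) for $\Gamma\le H$ and $\eta=h$. Note that $f(x)=h([x])+O(1)$. Lemma 3 gives $b(\gamma)=h(\gamma)v+o(|\gamma|)$. By Lemma 1, it suffices to show that $v\ne0$.

Suppose $v=0$. Given $\delta>0$, choose $q\ge2$ with $\|b(t^q)\|\le\delta q$. Let $\ell=kq$ with $k\geq 1$. By invariance of the measure, the function
$$\sum_{i=0}^{k-1}\big|f(xt^{(i+1)q})-f(xt^{iq})\big|$$
has mean at most $\delta\ell$ on $\Gamma\backslash H$. Choose $x\in E$ at which it is at most $\delta\ell$.

The path $\gamma_i=[xt^i]$, $0\le i\le\ell$, starts at $1$ and has steps in a fixed finite set. Its heights satisfy $|h(\gamma_i)|\le\delta\ell+Cq$, so Lemma 2 bounds $|\gamma_\ell|$ from above. On the other hand $t^\ell\in E^{-1}\gamma_\ell E$ and $h(t^\ell)=\ell$, so Švarc–Milnor bounds $|\gamma_\ell|$ from below. Together,
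$$\ell/C-C\le|\gamma_\ell|\le C(\delta\ell+q+\log\ell),$$
with $C$ independent of $\delta$, $q$ and $k$. Taking $\delta<C^{-2}$ and letting $k\to\infty$ gives a contradiction. ∎

Write this action as $g\cdot s=\varepsilon(g)s+\chi(g)$, with $\varepsilon(g)=\pm1$. Let $H^+=\ker\varepsilon$. It is an open subgroup of index at most two containing $\Gamma$, and $\chi$ is a homomorphism on it.

Let $L$ be the kernel of the action. Since $\chi(x)=h([x])+O(1)$, the group $A=\Gamma\cap L$ is a uniform lattice in $L$. Fix a compact set $E_L\subseteq L$ with $L=AE_L$.

## 4. The tree

Assume in this section that $d>1$. Let $\tau\in H^+$ be any element with $\chi(\tau)=1/r$ for a positive integer $r$. Choose a compact symmetric identity neighbourhood $S\subseteq H^+$ containing $t$, $\tau$ and $E_L$. Require also that $S$ contain the standard basis of $\mathbb Z^n$ in case (a), and the copy of $F$ at position $0$ in case (b). Define
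$$U=\{s_1\cdots s_k\in L:\ s_i\in S\text{ and }\chi(s_1\cdots s_i)\ge0\text{ for all }i\}.$$
Concatenating and reversing paths shows that $U$ is a subgroup. It contains $S\cap L$, so it is open in $L$ and $L=AU$. Directly from the definition, $U$ contains $A_0$, $tUt^{-1}$, $\tau U\tau^{-1}$ and $\tau^rt^{-1}$.

Every element of $L=AU$ is a word in $S$. Conjugating it by a high power of $\tau$ makes all its heights nonnegative, so
$$L=\bigcup_{k\ge0}\tau^{-k}U\tau^k. \tag{7}$$

Given $x\in U$, shadow a path that defines it. The shadow runs from $1$ to $[x]$, has steps in a fixed finite set, and has heights at least $-C$. By (5), there is $j_0$ such that
$$[x]\in A_{-j_0}\langle t\rangle\quad\text{for all }x\in U. \tag{8}$$
In particular $A_0\subseteq A\cap U\subseteq A_{-j_0}$.

**Lemma 5.** *The index $p=[U:\tau U\tau^{-1}]$ satisfies $p^r=d$.*

*Proof.* Since $\tau^rt^{-1}\in U$, the subgroups $\tau^rU\tau^{-r}$ and $tUt^{-1}$ are conjugate in $U$. Since $L=A\,tUt^{-1}$, we have $U=(A\cap U)\,tUt^{-1}$. Hence
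$$p^r=[U:tUt^{-1}]=[A\cap U:t(A\cap U)t^{-1}]=[A_0:A_1]=d.$$
The third equality holds because $A_0$ has finite index in $A\cap U$. ∎

Thus the possible values of $r$ are bounded, and so $\chi(H^+)\ne\mathbb R$. The subgroup $\chi(H^+)$ is closed, being the sum of $\mathbb Z$ and a compact set. It therefore equals $\frac1r\mathbb Z$ for some $r$. **We now choose $\tau$ for this value of $r$.** Then $H^+=L\rtimes\langle\tau\rangle$, and $U$ is open in $H$.

Let $T$ be the graph with vertex set $H^+/U$ and an edge from each $gU$ to $g\tau^{-1}U$. The latter vertex is well defined because $\tau U\tau^{-1}\subseteq U$. Give $gU$ the height $\chi(g)$. Each vertex has one lower neighbour and $p$ upper neighbours, and by (7) any two descending rays meet. Therefore $T$ is the tree $T_{p+1}$, with heights scaled by $1/r$. The group $H^+$ acts on it continuously and vertex-transitively, with vertex stabiliser $U$, and it shifts heights by $\chi$.

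### Proof of part 3

Let $\Gamma=F\wr\mathbb Z$. Repeat the construction with $t^{-1}$, $-\chi$ and $A_0'=\bigoplus_{i\le0}F$ in place of $t$, $\chi$ and $A_0$, using any admissible choices $\tau'$ and $S'$. This gives a subgroup $U'$ and a tree $T'=H^+/U'$. The value of $p$ is the same, by Lemma 5. With heights measured by $\chi$, the tree $T'$ is upside down. Hence $H^+$ acts on the graph $DL(p,p)$ built from $T$ and $T'$.

This action is vertex-transitive, because
$$L=AU'=A_0A_0'U'\subseteq UU'.$$
The vertex stabiliser $U\cap U'$ is open. If $x\in U\cap U'$ and $[x]=at^k$, then $k$ is bounded. By (8) and its mirror image, $a$ is supported in a fixed finite interval. So $[x]$ takes only finitely many values, and $U\cap U'$ is compact. Thus $H^+$ acts geometrically.

It remains to extend the action when $H\ne H^+$. Choose $\sigma\in H\setminus H^+$, and move the origin of $\mathbb R$ to the fixed point of $\sigma$. This does not change $\chi$ on $H^+$. Take $\tau'=\sigma\tau\sigma^{-1}$ and $S'=\sigma S\sigma^{-1}$, with $S$ large enough that both $S$ and $S'$ are admissible. Then $U'=\sigma U\sigma^{-1}$.

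The whole group $H$ acts on the graph with vertex set $H/U$ and edges from $gU$ to $g\tau^{-1}U$. The height map $gU\mapsto g\cdot0\in\mathbb R$ is equivariant. This graph is $T\sqcup T'$, where for $g\in H^+$ we identify $g\sigma U$ with $gU'$. The identification respects edges and heights. So $H$ acts on the unordered pairs of vertices of equal height, one from each component, and this is an action on $DL(p,p)$. It is geometric because its restriction to the open index-two subgroup $H^+$ is. ∎

## 5. The affine action

Now let $\Gamma=\Gamma_M$, with $d\ge1$. The next lemma is a Bieberbach-type statement, well known when $A=\mathbb Z^n$.

**Lemma 6.** *The translation action of $A$ on $\mathbb R^n$ extends to a continuous action $\rho$ of $L$ by isometries of a Euclidean metric.*

*Proof.* Form the cocycle (2) for $A\le L$, with $\eta$ the inclusion $A\subseteq\mathbb R^n$. We check the hypotheses of Lemma 1.

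Put $j(a)=\lim b(a^k)/k$. Since $A$ is abelian,
$$\pi(a')b(a^k)-b(a^k)=\pi(a^k)b(a')-b(a')$$
is bounded in $k$, so $j(a)\in V^A$. It follows that $j(a)$ is the projection of $b(a)$ to $V^A$. Thus $j$ is additive. Since $\mathbb Z^n\subseteq A\subseteq\mathbb Q^n$, it extends to a linear map on $\mathbb R^n$. On a finitely generated subgroup of $A$, the cocycle $b-j$ is sublinear along each element of a basis. By subadditivity it is sublinear on that subgroup.

To see that $j$ is injective, take a compactly generated open subgroup $L_0\le L$ containing $E_L$ and $\mathbb Z^n$. Its uniform lattice $A\cap L_0$ is finitely generated, and is therefore a lattice in $\mathbb R^n$. So $f:L_0\to\mathbb R^n$ is a quasi-isometry. Left translations of $L_0$ are isometries, so
$$\|f(xa)-f(x)\|\ge\|a\|/C-C\qquad(x\in E_L,\ a\in\mathbb Z^n).$$
Hence $\|j(a)\|\ge\|a\|/C$ on $\mathbb Z^n$. By homogeneity and continuity, the same holds on $\mathbb R^n$. ∎

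**Proposition 7.** *There is a continuous affine action $g\cdot v=D(g)v+\theta(g)$ of $H$ on $\mathbb R^n$ in which each $a\in A$ acts as translation by $a$, and $D(t)=M$.*

*Proof.* *Linear part.* For $x\in H$, the subgroup $xAx^{-1}$ is abelian and cocompact in $L$. It therefore acts cocompactly on $\mathbb R^n$ through $\rho$. The displacement function of each of its elements is invariant under the whole subgroup, and hence is bounded. A Euclidean isometry of bounded displacement is a translation. So $\rho(xax^{-1})$ is translation by $D(x)a$, for a matrix $D(x)$ that depends continuously on $x$. For $\gamma\in\Gamma$ we have $D(\gamma)=M^{h(\gamma)}$.

Put $\beta(u)=\rho(u)0$. The continuous function $u\mapsto\beta(xux^{-1})-D(x)\beta(u)$ on $L$ is left $A$-invariant, and hence bounded. Taking $u=yay^{-1}$ shows that $(D(xy)-D(x)D(y))a$ is bounded over $a\in A$. So $D(xy)=D(x)D(y)$.

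*Translation part.* Let $\Gamma$ act on $\mathbb R^n$ by $at^k\cdot v=M^kv+a$, and choose a continuous equivariant map $f:H\to\mathbb R^n$. Define
$$\theta(g)=\int_{\Gamma\backslash H}D(x)^{-1}\big(f(xg)-f(x)\big)\,dx.$$
The integrand is left $\Gamma$-invariant, so $\theta$ is well defined and continuous. Invariance of the measure gives $\theta(gg')=\theta(g)+D(g)\theta(g')$, so we have an affine action.

The function $f(ux)-\beta(u)$ is left $A$-invariant in $u$, and hence is bounded over $u\in L$ and $x\in E$. Taking $u=xax^{-1}$ gives $f(xa)=D(x)a+O(1)$, uniformly in $x\in E$ and $a\in A$. Therefore $\theta(a)=a+O(1)$. Since $\theta$ is additive on $A$, it follows that $\theta(a)=a$. ∎

### The invariant metric

By the real Jordan decomposition, $M=Pe^Y$, where $Y$ has real eigenvalues, $P$ commutes with $Y$, and $\{P^k:k\in\mathbb Z\}$ is bounded. The Jordan form of $e^Y$ is $\bar M$.

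Fix $g\in H$ and put $\varepsilon=\varepsilon(g)$. Since $D(x)\in M^{h([x])}D(E)$, the map $D$ is bounded on any set on which $\chi$ is bounded. As $\chi(t^{-\varepsilon k}gt^k)=\chi(g)$, the matrices $M^{-\varepsilon k}D(g)M^k$ are bounded over $k\in\mathbb Z$. Hence $e^{-\varepsilon sY}D(g)e^{sY}$ is bounded over $s\in\mathbb R$. Its entries are linear combinations of functions $s^ie^{\alpha s}$ with $\alpha$ real, so they are constant. Thus
$$D(g)e^{sY}=e^{\varepsilon(g)sY}D(g). \tag{9}$$
If $\varepsilon(g)=-1$, then $Y$ is conjugate to $-Y$, so $\log d=\operatorname{tr}Y=0$. Therefore $H=H^+$ when $d>1$.

By (9), $R(g)=e^{-\chi(g)Y}D(g)$ defines a homomorphism, and
$$e^{-(g\cdot s)Y}D(g)=R(g)e^{-sY}.$$
So, whenever $R(g)$ preserves a Euclidean norm $\|\cdot\|$, the map $(v,s)\mapsto(g\cdot v,g\cdot s)$ preserves the metric
$$\|e^{-sY}dv\|^2+\kappa^2ds^2 \tag{10}$$
for every $\kappa$. The group $R(H)=\langle P\rangle R(E)$ is bounded, so it has compact closure and preserves a Euclidean norm. For that norm, all of $H$ preserves (10).

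It remains to match the standard norm in a Jordan basis of $e^Y$.

* *If $\bar M$ is diagonal, this can be done for $H$.* By (9), $R(H)$ permutes the eigenspaces of $Y$. Start with an inner product for which they are orthogonal, and average it over $\overline{R(H)}$. The eigenspaces remain orthogonal, so there is an orthonormal eigenbasis.
* *In general, it can be done for $H^+$.* The group $R(H^+)$ commutes with $e^Y$. On the generalised $\lambda$-eigenspace of $e^Y$, put $\nu=e^Y-\lambda$. Using an invariant inner product, choose for each $k$ an orthonormal basis of the orthogonal complement of $\ker\nu^{k-1}+\nu\ker\nu^{k+1}$ in $\ker\nu^k$. As $w$ runs through these bases, the vectors $\nu^iw$ with $0\le i<k$ form a Jordan basis. The group $R(H^+)$ preserves the complements and commutes with $\nu$, so its matrices in this basis are orthogonal.

### Proof of parts 1, 2 and 4

If $d=1$, then $\mathbb R^n\times\mathbb R$ with the metric (10) is $X_{\bar M}$. The group $\Gamma$ acts properly and cocompactly, since $A=\mathbb Z^n$ translates the first factor and $t$ shifts the second by one. Since $\Gamma$ is cocompact in $H$, the groups $H$ and $H^+$ also act properly and cocompactly. Their actions have the same kernel.

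If $d>1$, let $H=H^+$ act diagonally on $\mathbb R^n\times T$, where $T$ is the tree of §4. The action preserves (10), with $s$ the height on $T$. Edges of $T$ have height $1/r$, so after rescaling $s$ this space is $X_{\bar M^{1/r}}$, with $p=d^{1/r}$. The group $H$ is vertex-transitive on the locally finite tree $T$. Its open vertex stabiliser $U=(A\cap U)E_L$ acts properly and cocompactly on $\mathbb R^n$, because $A\cap U$ is a lattice of translations by (8). Hence the action on $\mathbb R^n\times T$ is geometric.

This proves part 4. Part 1 is the case $\bar M=\mathrm{diag}(\lambda,\lambda^{-1})$, and part 2 is the case $M=(d)$. ∎
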